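\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[de]{Remark}
\newtheorem{exple}[de]{Example}
\theoremstyle{plain}
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Coend}{Coend}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\SC}{\ca{SC}}
\newcommand{\RL}{\ca{RL}}
\newcommand{\RK}{\ca{RK}}
\newcommand{\R}{\ca{R}}
\newcommand{\W}{\ca{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\close}{\mathfrak{cl}}
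\newcommand{\open}{\mathfrak{op}}
\newcommand{\dtop}{\delta_{\mathrm{Top}}}
\newcommand{\alt}[2]{\langle #1\rangle_{#2}}
\newcommand{\ot}{\otimes}

\title{A direct comparison of the relative lattice path operad\\ with the Swiss Cheese operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Quesney's theorem that the relative lattice path operads condense to models of the Swiss Cheese operad, in spaces and in integral chain complexes. Compatible pairs of a lattice path and a configuration of cubes form an operad, and its two projections become weak equivalences after condensation. The proof needs neither a complete graph operad nor a cellular decomposition of the Swiss Cheese operad.
\end{abstract}

\section{Introduction}

Voronov's Swiss Cheese operad $\SC_m$ \cite{Vor99} is the two-coloured variant of the little $m$-cubes operad in which some of the cubes are attached to a wall. The little cubes have a combinatorial model due to McClure and Smith \cite{MS04}, which Batanin and Berger \cite{BB09} obtain by \emph{condensing} their lattice path operad along a cosimplicial object $\delta$.

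In \cite{Que}, Quesney defines relative lattice path operads $\RL_m$ and $\RL'_m$. He condenses them along the topological simplices $\dtop$ and along the normalized simplicial chains of the simplices $\delta_\Z$. Our purpose is to give a simpler proof of his main result \cite[Theorem 1.2]{Que}.

\begin{theo}\label{th: main}
Let $m\geq 1$ and let $\R$ be $\RL_m$ or $\RL'_m$. There are weak equivalences of two-coloured operads
\begin{gather*}
\Coend_{\R}(\dtop)\longleftarrow \Coend_{\W}(\dtop)\longrightarrow \SC_m,\\
\Coend_{\R}(\delta_\Z)\longleftarrow \Coend_{C_*\W}(\delta_\Z)\longrightarrow C_*(\SC_m).
\end{gather*}
\end{theo}

The operad $\W$ is easy to describe. A lattice path is a string of letters. We call it \emph{compatible} with a configuration of cubes if any two inputs can be named $i$ and $j$ so that, for some $r$,
\begin{quote}
the cube $i$ precedes the cube $j$ in the $r$-th coordinate, and the string has no subsequence $jiji\cdots$ of length $r+1$.
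\end{quote}
Compatible pairs are closed under composition, and they form $\W$. The configurations compatible with a string of $\R$ form a contractible space. So do the strings compatible with a configuration of points. The theorem follows from these facts by standard properties of realization and totalization.

\medskip
The proofs we know of, including those for the little cubes \cite{MS04,BB09,BM}, compare each side with a complete graph operad by a homotopy colimit, following Berger \cite{Ber97}. In \cite{Que} this takes four weak equivalences, a cellular decomposition of $\SC_m$, and the theory of $\delta$-reductive operads of \cite{BB09}. The method has two delicate points. The first is the colimit and cofibrancy conditions on the cells of cubes; see \cite[Remark 4.4]{BFV07} and the introduction of \cite{Sch26}. The second is that strings give acyclic graphs, whereas cubes give graphs which may have cycles. The streamlined treatment of the topological little cubes case by Beuckelmann and Moerdijk \cite{BM} proves a separate combinatorial theorem comparing the two kinds of graphs, since strengthened by Schlichtkrull \cite{Sch26}.

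Neither point arises here. Berger's cells grow with the complexity of a string, while our sets of configurations shrink. They can therefore be glued along the faces of the strings themselves, with no indexing poset in between. To our knowledge this comparison is new even for the little cubes.

Several ingredients are not new. The homotopy in Lemma \ref{lem: configurations} adapts Berger's contraction of cells \cite[Theorem 1.16]{Ber97}. The idea of writing a letter in front of a string (Lemma \ref{lem: strings}) and the product decomposition of Lemma \ref{lem: prism} come from McClure and Smith \cite{MS03,MS04}. Ordering a configuration lexicographically goes back to Fox and Neuwirth \cite{FN62}. Operads of pairs, and the passage to open sets of configurations of centres, are used in \cite{BM} for comparisons with posets. For little discs in the plane, Kontsevich and Soibelman \cite{KS00} already attach contractible sets of configurations to trees. Everything we need about strings and cubes is proved below.

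\medskip
The same argument gives Quesney's recognition principle \cite[Theorem 1.1]{Que} for his relative complete graph operads $\RK_m$ and $\RK'_m$. It is not used for Theorem \ref{th: main}.

\begin{theo}\label{th: cellular}
For $m\geq 1$, a topological operad which is cellular over $\RK_m$ or over $\RK'_m$ is weakly equivalent to $\SC_m$.
\end{theo}

\paragraph{Outline of the paper.}
Section \ref{sec: prel} recalls the objects involved and the general facts on realization that we quote. In Section \ref{sec: W} we define $\W$ and prove the two contractibility lemmas. Theorem \ref{th: main} is proved in Section \ref{sec: proof} and Theorem \ref{th: cellular} in Section \ref{sec: cellular}.

\section{Preliminaries}\label{sec: prel}

Spaces are compactly generated and chain complexes are unbounded. The functor $C_*$ of normalized singular chains takes operads to operads by means of the shuffle map. A weak equivalence of operads is a morphism whose components are weak homotopy equivalences, or quasi-isomorphisms.

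A \emph{signature} is a tuple $(c_1,\dots,c_k;c)$ in $\{\close,\open\}$, with $k\geq0$, such that $c=\open$ as soon as some $c_i=\open$. The input $i$ is called \emph{closed} or \emph{open} according to $c_i$. All our operads are empty (or zero) on the other tuples. Once a signature is fixed, we omit it from the notation.

\subsection{The Swiss Cheese operad}

Fix $m\geq1$ and $h\in\{0,1\}$, put $I=[0,1]$, and call $I^{m-1}\times\{h\}$ the \emph{wall}. A \emph{cube} is a product of $m$ closed subintervals of $I$ of positive length. For $1\leq r\leq m$, write $C<_rD$ if the $r$-th interval of $C$ ends no later than that of $D$ begins. We say that $C$ and $D$ are \emph{$r$-separated} if $C<_rD$ or $D<_rC$. Two cubes have disjoint interiors exactly when they are $r$-separated for some $r$.

The space $\SC_m(c_1,\dots,c_k;c)$ consists of the tuples $(C_1,\dots,C_k)$ of cubes with disjoint interiors such that $C_i$ meets the wall for every open $i$. Composition is that of the little cubes. A reflection identifies the operads obtained for $h=0$ and $h=1$.

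\begin{rmk}
After rescaling, this is the description by cubes and semi-cubes of \cite[Section 3.1]{Que}, with the usual convention that boundaries may touch. We apply it in all arities. In \emph{loc.\ cit.}\ the spaces with open output are declared to be a point in arity one and empty in arity zero. Ours are contractible in arity one and a point in arity zero. The latter is forced: composing an element of $\SC_m(\close;\open)$ with the closed constant gives an open constant, and $\Coend_\R(\dtop)$ has one as well. One may also discard the constants from all the operads in Theorem \ref{th: main}.
\end{rmk}

Let $F$ be the space of tuples $(p_1,\dots,p_k)$ of distinct points, with $p_i\in(0,1)^m$ for closed $i$ and $p_i\in(0,1)^{m-1}\times\{h\}$ for open $i$. For points, $<_r$ means strict inequality of the $r$-th coordinates. A \emph{configuration} is an element of $\SC_m$ or of $F$. In any configuration $C$,
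\begin{equation}\label{eq: wall}
C_i<_mC_j\ \text{ implies that $i$ is closed if $h=1$, and that $j$ is closed if $h=0$.}
\end{equation}
Let $z:\SC_m\to F$ replace $C_i$ by its centre if $i$ is closed, and by the centre of its face on the wall if $i$ is open.

\begin{lem}\label{lem: centres}
The map $z$ preserves the relations $<_r$ and is a homotopy equivalence.
\end{lem}
\begin{proof}
The first assertion holds because each coordinate of $z(C)_i$ lies in the interior, relative to $I$, of the corresponding interval of $C_i$.

An element of $\SC_m$ is given by its image $p\in F$ and its list $\lambda$ of side lengths, any of which may be decreased. Let $\varepsilon(p)$ be half the least sup-distance from a point of $p$ to another one, or to a facet of $I^m$ not containing it. Taking all sides equal to $\varepsilon(p)$ defines a section of $z$. Moving linearly from $\lambda$ to $\min(\lambda,\varepsilon(p))$, and then to $\varepsilon(p)$, deforms $\SC_m$ onto this section.
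\end{proof}

\subsection{The operads $\RL_m$ and $\RL'_m$}\label{sec: RL}

We use the description by strings from \cite[Section 4.1]{Que}. A colour of $\RL$ is a natural number together with a type, $\close$ or $\open$. When the types form a signature, $\RL(n_1,\dots,n_k;n)$ is the set of strings made of $n_i+1$ occurrences of each letter $i$ and of $n$ bars. The bars cut a string into $n+1$ possibly empty \emph{substrings}, numbered from $0$. To form $x\circ_ay$, give $x$ and $y$ disjoint alphabets and replace the successive occurrences of $a$ in $x$ by the successive substrings of $y$. Permutations rename the letters.

The unary operations within either type form the simplex category $\triangle$. On an input, a face erases an occurrence of the corresponding letter and a degeneracy doubles one. On the output, $\theta:[n]\to[n']$ changes only the bars, so that the letters of the substring $s$ end up in the substring $\theta(s)$.

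For a string $x$, write $i\prec j$ if the first $i$ comes before the first $j$. Let $c_{i,j}(x)$ be the number of changes of letter in the word left after erasing everything but $i$ and $j$. The inequalities which define Quesney's two suboperads read as follows:
\begin{itemize}
\item $x\in\RL_m$ if $c_{i,j}(x)\leq m$ for all $i\prec j$, with equality only if $i$ is closed;
\item $x\in\RL'_m$ if $c_{i,j}(x)\leq m$ for all $i\prec j$, with equality only if $j$ is closed.
\end{itemize}
From now on, either $\R=\RL_m$ and $h=1$, or $\R=\RL'_m$ and $h=0$.

\subsection{Condensation}\label{sec: condensation}

Let $\delta$ be $\dtop$ or $\delta_\Z$, and put $\Tot A=\Hom_\triangle(\delta,A)$ for a cosimplicial space, respectively complex, $A$. By an \emph{operad under $\triangle$} we mean an operad $\ca O$ with the colours of $\RL$, together with an identity-on-objects functor from $\triangle$ to the unary operations within each type. For each signature, set
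\[
\xi(\ca O)(A_1,\dots,A_k)^n=\ca O(-,\dots,-;n)\ot_{\triangle^k}(A_1\ot\cdots\ot A_k),
\]
where the $A_i$ are cosimplicial objects. Write $\xi_\delta(\ca O)=\xi(\ca O)(\delta,\dots,\delta)$. The \emph{condensation} of $\ca O$ is
\[
\Coend_{\ca O}(\delta)(c_1,\dots,c_k;c)=\Tot\xi_\delta(\ca O).
\]
Composition in $\ca O$ induces maps $\mu:\xi(\ca O)\circ(\xi(\ca O),\dots,\xi(\ca O))\to\xi(\ca O)$, and the composite of $f$ with $g_1,\dots,g_k$ is $\mu\circ\xi(\ca O)(g_1,\dots,g_k)\circ f$. The units are the maps $\delta=\triangle(-,\bullet)\ot_\triangle\delta\to\xi(\ca O)(\delta)$.

This is the construction of \cite[Section 1]{BB09} and \cite[Section 2.5]{Que}, except that $\ca O$ may have more unary operations than those of $\triangle$. Each operad axiom for $\Coend_{\ca O}(\delta)$ still follows from the same axiom for $\ca O$, and the construction is functorial for morphisms under $\triangle$. The operad $\R$ is regarded as a discrete topological operad, or as the chain operad $C_*\R=\Z[\R]$.

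\begin{exple}\label{ex: constant}
A $\{\close,\open\}$-coloured operad $\ca P$ gives an operad $\overline{\ca P}$ under $\triangle$, whose components depend only on the types and on which $\triangle$ acts by identities. Since $\colim_\triangle\delta=\delta^0$ is the monoidal unit, $\xi_\delta(\overline{\ca P})$ is the constant cosimplicial object $\ca P$, and $\Coend_{\overline{\ca P}}(\delta)=\ca P$ as operads.
\end{exple}

\subsection{Realization}\label{sec: realization}

Let $X$ be a $k$-simplicial set, $k\geq1$, and let $B$ be a space. Suppose we are given subspaces $B[x]\subset B$, for $x\in X$, such that $B[x]\subset B[\theta^*x]$ for every multisimplicial operator $\theta$. Then
\[
B[X]=\{(x,b)\in X\times B\mid b\in B[x]\}
\]
is a $k$-simplicial space. Both $X$ itself and the constant object $B$ are of this form. For $b\in B$, put $X_b=\{x\in X\mid b\in B[x]\}$. We use three general facts.

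\begin{prop}\label{prop: standard}
Let $B[X]$ be as above, and let $f$ be a map between two $k$-simplicial spaces of this form.
\begin{enumerate}[(a)]
\item If $f$ is a weak equivalence in each multidegree, then its realization $|f|$ is a weak equivalence.
\item If $B$ is Hausdorff, every $B[x]$ is open and every $|X_b|$ is contractible, then $|B[X]|\to B$ is a weak equivalence.
\item If $|f|$ is a weak equivalence, then $C_*(f)\ot_{\triangle^k}\delta_\Z^{\ot k}$ is a quasi-isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
The realization of $B[X]$ is that of its diagonal. The degeneracies are inclusions of open and closed subspaces, so this realization is naturally equivalent to that of the underlying semisimplicial space \cite[Proposition A.1]{Seg74}. For semisimplicial spaces, (a) and (b) are given by \cite[Proposition 2.7 and Corollary 2.9]{GRW18}.

For (c), part (a) allows us to replace each $B[x]$ by the realization of its singular simplicial set. Then $|B[X]|$ becomes the realization of a $(k+1)$-simplicial set, whose cellular chain complex is $C_*(B[X])\ot_{\triangle^k}\delta_\Z^{\ot k}$.
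\end{proof}

\section{The operad $\W$}\label{sec: W}

We define a relation between strings and configurations, check that composition preserves it, and contract its fibres on each side.

\subsection{Definition of the operad $\W$}

Let $\alt{ij}{r}$ be the alternating word $ijij\cdots$ with $r+1$ letters. A string \emph{avoids} a word if the word cannot be obtained from it by erasing bars and occurrences of letters.

\begin{de}\label{de: compatible}
A string $x\in\RL$ and a configuration $C$ of the same signature are \emph{compatible} if any two distinct inputs can be named $i$ and $j$ so that, for some $1\leq r\leq m$,
\[
C_i<_rC_j\quad\text{and}\quad x\text{ avoids }\alt{ji}{r}.
\]
We write $\SC_m[x]\subset\SC_m$ and $F[x]\subset F$ for the spaces of configurations compatible with $x$, and $\W\subset\RL\times\overline{\SC_m}$ for the collection of spaces of compatible pairs.
\end{de}

Compatibility does not depend on the bars. It is unaffected by doubling an occurrence of a letter, and it is preserved by erasing one. The set $F[x]$ is open in $F$, and $z(\SC_m[x])\subset F[x]$ by Lemma~\ref{lem: centres}.

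\begin{exple}
Let $m=2$. The string $12$ is compatible with $(p_1,p_2)$ unless $p_2$ is level with $p_1$ and on its left. The string $121$ is compatible with $(p_1,p_2)$ if and only if $p_2$ is higher than $p_1$. This cannot happen when $2$ is open and $h=0$, and in that case $121\notin\RL'_2$.
\end{exple}

\begin{prop}\label{prop: operad}
$\W$ is a suboperad of $\RL\times\overline{\SC_m}$ under $\triangle$.
\end{prop}
\begin{proof}
The condition is invariant under permutations, and it is empty in arity one. Let $(x,C)$ and $(y,D)$ be compatible pairs, and consider two inputs of $(x\circ_ay,\,C\circ_aD)$.

Suppose that both are inputs of $y$. They form the same word in $x\circ_ay$ as in $y$, and their cubes satisfy the same relations $<_r$ as in $D$. So the condition holds for them.

Otherwise they come from two distinct inputs of $x$, where an input of $y$ is said to come from $a$. Name these $\bar\imath$ and $\bar\jmath$ so that $C_{\bar\imath}<_rC_{\bar\jmath}$ and $x$ avoids $\alt{\bar\jmath\,\bar\imath}{r}$, and name our two inputs $i$ and $j$ accordingly. The cubes of $i$ and $j$ lie in $C_{\bar\imath}$ and $C_{\bar\jmath}$, so they are in the relation $<_r$. A subsequence $\alt{ji}{r}$ of $x\circ_ay$ would come from a subsequence $\alt{\bar\jmath\,\bar\imath}{r}$ of $x$, so there is none.
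\end{proof}

\subsection{The configurations compatible with a string}

\begin{lem}\label{lem: configurations}
The spaces $\SC_m[x]$ and $F[x]$ are contractible if $x\in\R$, and empty otherwise.
\end{lem}
\begin{proof}
Let $i\prec j$ and $\ell=c_{i,j}(x)$. Then $x$ avoids $\alt{ji}{r}$ if and only if $r\geq\ell$, and it avoids $\alt{ij}{r}$ if and only if $r>\ell$. The condition on this pair is therefore
\begin{equation}\label{eq: star}
C_i<_\ell C_j,\quad\text{or $C_i$ and $C_j$ are $r$-separated for some $r>\ell$.}
\end{equation}
It forces $\ell\leq m$, and $C_i<_mC_j$ if $\ell=m$. By \eqref{eq: wall}, a string compatible with some configuration lies in $\R$.

Now let $x\in\R$. Define cubes $D_1,\dots,D_k$ as follows. In each direction $r<m$, give them disjoint intervals arranged in the order $\prec$. In the direction $m$, do the same inside $[\frac13,\frac23]$ for the closed inputs, and give every open input the interval of length $\frac13$ which contains $h$. Since $x\in\R$, we have $D_i<_{c_{i,j}(x)}D_j$ whenever $i\prec j$. When dealing with $F[x]$, replace $D$ by $z(D)$.

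We move every compatible configuration $C$ to $D$ in $m$ stages. At the stage $s=1,\dots,m$, move all the $s$-th intervals (or coordinates) linearly to those of $D$. This respects the conditions at the wall. Consider a pair $i\prec j$ with $c_{i,j}(x)=\ell$.
\begin{itemize}
\item The stages $s<\ell$ change no coordinate involved in \eqref{eq: star}.
\item During the stage $\ell$, a separation in a direction $r>\ell$ is untouched. If there is none, then $C_i<_\ell C_j$ holds at both ends of the stage, hence throughout.
\item After the stage $\ell$, the relation $C_i<_\ell C_j$ holds for good.
\end{itemize}
Thus \eqref{eq: star} holds at all times. In particular the cubes keep disjoint interiors, and the points stay distinct.
\end{proof}

It follows that the projections are morphisms of operads under $\triangle$,
\begin{equation}\label{eq: span}
\R\longleftarrow\W\longrightarrow\overline{\SC_m}.
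\end{equation}

\subsection{The strings compatible with a configuration of points}

Fix a signature and $n\geq0$, and let $X$ be the $k$-simplicial set $\R(-,\dots,-;n)$. A point of $|X|$ is represented by a \emph{weighted string}: each occurrence has a non-negative weight, and the weights of each letter add up to $1$. The relations are of two kinds. An occurrence of weight zero may be erased. Two adjacent occurrences of one letter, with no bar between them, may be merged by adding their weights.

\begin{lem}\label{lem: strings}
For $p\in F$, the $k$-simplicial set $X_p$ of the strings compatible with $p$ has a contractible realization.
\end{lem}
\begin{proof}
Number the inputs so that $p_1,\dots,p_k$ increase lexicographically, the last coordinate being compared first. For $i<j$, let $d_{i,j}$ be the largest $r$ such that $p_i$ and $p_j$ are $r$-separated. Then $p_i<_{d_{i,j}}p_j$. A string which avoids one alternating word in $i$ and $j$ avoids all the longer ones, whichever letter they start with. Hence a string is compatible with $p$ if and only if
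\[
\text{it avoids }\alt{ji}{d_{i,j}}\text{ for all }i<j.
\]
Such a string lies in $\R$ by Lemma \ref{lem: configurations}. None of these forbidden words starts with $1$. So writing the letter $1$ at the very beginning of a string creates no forbidden subsequence.

We argue by induction on $k$. For $k=0$ there is a single string, made of bars. For $k\geq1$, let $p'=(p_2,\dots,p_k)$. Let $e:|X_p|\to|X_{p'}|$ erase the letter $1$, and let $s:|X_{p'}|\to|X_p|$ write a $1$ of weight one at the beginning. For $t\in I$, define $H_t:|X_p|\to|X_p|$ by multiplying the weights of the letter $1$ by $1-t$ and writing a new $1$ of weight $t$ at the beginning. These formulas respect both kinds of relations, so $H$ is a homotopy from the identity to $se$. As $|X_{p'}|$ is contractible, so is $|X_p|$.
\end{proof}

\section{The condensation of $\W$}\label{sec: proof}

The morphisms of Theorem \ref{th: main} are obtained by condensing \eqref{eq: span} and its image under $C_*$, and by using Example \ref{ex: constant}. It remains to see that they are weak equivalences. We fix a signature. If $k=0$, all the objects are the monoidal unit, so we assume $k\geq1$.

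\begin{prop}\label{prop: realization}
For $\delta=\dtop$ and every $n\geq0$, the maps $\xi_\delta(\R)^n\leftarrow\xi_\delta(\W)^n\to\SC_m$ are weak equivalences.
\end{prop}
\begin{proof}
With $X=\R(-,\dots,-;n)$, these maps are $|X|\leftarrow|\SC_m[X]|\to\SC_m$. The first one is a weak equivalence by Lemma \ref{lem: configurations} and Proposition \ref{prop: standard}(a). For the second one, consider the commutative square
\[
\begin{CD}
\lvert\SC_m[X]\rvert @>{z}>> \lvert F[X]\rvert\\
@VVV @VVV\\
\SC_m @>{z}>> F.
\end{CD}
\]
The top map is a weak equivalence, again by Lemma \ref{lem: configurations} and Proposition \ref{prop: standard}(a). The right map is one by Lemma \ref{lem: strings} and Proposition \ref{prop: standard}(b), and the bottom map is one by Lemma \ref{lem: centres}. Hence so is the left map.
\end{proof}

\subsection{The topological case}

Here $\delta=\dtop$, so that $\delta^n$ is the simplex $\Delta^n$.

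\begin{lem}\label{lem: prism}
For $\ca O=\R$ or $\W$, there is an isomorphism of cosimplicial spaces $\xi_\delta(\ca O)\cong\xi_\delta(\ca O)^0\times\delta$ whose first component is induced by the maps $[n]\to[0]$.
\end{lem}
\begin{proof}
A point of $\xi_\delta(\ca O)^n$ is represented by a weighted string with $n$ bars. For $\W$ there is also a compatible configuration, which is carried along unchanged in what follows. Send the point to the weighted string with its bars erased, together with $(u_0,\dots,u_n)\in\Delta^n$, where $ku_s$ is the total weight of the substring $s$. This map is continuous, and it is cosimplicial by Section \ref{sec: RL}.

To invert it, lay the occurrences of a weighted string without bars end to end along $[0,k]$, as segments whose lengths are the weights. For $1\leq s\leq n$, insert the $s$-th bar at the point $k(u_0+\dots+u_{s-1})$, by cutting a segment which contains this point into two occurrences of the same letter. Different choices of segments give results which differ only by occurrences of weight zero. The construction preserves compatibility, respects the two kinds of relations, and is inverse to the previous one.

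For a fixed string, the new weights are affine functions on each of the finitely many closed sets on which the segments to be cut are prescribed. So the inverse is continuous on the representatives. It is continuous on $\xi_\delta(\ca O)^0\times\Delta^n$ because $-\times\Delta^n$ preserves quotient maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main} for spaces]
The space $\Tot\delta=\Hom_\triangle(\delta,\delta)$ is non-empty and convex, since the cosimplicial operators of $\delta$ are affine. By Lemma \ref{lem: prism}, the natural map $\Tot\xi_\delta(\ca O)\to\xi_\delta(\ca O)^0$ is thus a homotopy equivalence for $\ca O=\R$ and $\ca O=\W$. For $\ca O=\overline{\SC_m}$ it is the identity of $\SC_m$. We conclude by Proposition \ref{prop: realization} with $n=0$.
\end{proof}

\subsection{The chain case}

\begin{proof}[Proof of Theorem \ref{th: main} for chain complexes]
Let $\delta=\delta_\Z$. By Propositions \ref{prop: realization} and \ref{prop: standard}(c), the maps
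\[
\xi_\delta(C_*\R)\longleftarrow\xi_\delta(C_*\W)\longrightarrow\xi_\delta(\overline{C_*\SC_m})
\]
are quasi-isomorphisms in each cosimplicial degree. It is standard that $\Tot$ takes such maps to quasi-isomorphisms; we recall the reason.

Passing to mapping cones, it is enough to show that $\Tot A$ is acyclic when every $A^q$ is. We have $(\Tot A)_d=\prod_{q\geq0}(N^qA)_{q+d}$, where $N^qA\subset A^q$ is the common kernel of the codegeneracies. By the Dold--Kan decomposition, the complex $N^qA$ is a direct summand of $A^q$, so it is acyclic. The $q$-th component of the boundary of $b=(b_q)$ is $\partial b_q\pm d'b_{q-1}$, where $d'$ is the alternating sum of the cofaces and $b_{-1}=0$. Given a cycle $a$, we solve the equations $\partial b_q=a_q\mp d'b_{q-1}$ successively for $q=0,1,2,\dots$. This is possible because at each step the right-hand side is a cycle of $N^qA$. Then $a$ is the boundary of $b$.
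\end{proof}

\section{Cellular operads}\label{sec: cellular}

We recall the terms of Theorem \ref{th: cellular} from \cite[Sections 3.2 and 3.3]{Que}. An element of $\RK_m$ (resp.\ $\RK'_m$) gives each pair of inputs an orientation $i\to j$ and a label in $\{1,\dots,m\}$. No oriented cycle may have a constant label, and an edge labelled $m$ must have a closed source (resp.\ target). One has $\alpha\leq\beta$ if, on each pair, $\alpha$ agrees with $\beta$ or has a strictly smaller label. Composition inserts a graph into a vertex, and the new vertices inherit the edges of that vertex. Let $\ca K=\RK_m$ and $h=1$, or $\ca K=\RK'_m$ and $h=0$.

An operad $\ca O$ is \emph{cellular} over $\ca K$ if each of its components is the colimit of a diagram of contractible spaces $\ca O^{(\alpha)}$, $\alpha\in\ca K$, subject to two conditions. The maps $\colim_{\beta<\alpha}\ca O^{(\beta)}\to\ca O^{(\alpha)}$ are closed cofibrations, and the cells are compatible with the operad structures. By the first condition the colimit is a homotopy colimit. As usual \cite{Ber97}, this gives weak equivalences of operads $\ca O\leftarrow\hocolim_\alpha\ca O^{(\alpha)}\to|X|$, where $X$ now denotes the nerve of $\ca K$.

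\begin{proof}[Proof of Theorem \ref{th: cellular}]
We have to compare $|X|$ with $\SC_m$. Say that a configuration \emph{satisfies} $\alpha$ if \eqref{eq: star} holds for every edge $i\to j$ of $\alpha$, with $\ell$ its label. It then satisfies every smaller element. For a simplex $x=(\alpha_0\leq\dots\leq\alpha_q)$, let $\SC_m[x]$ and $F[x]$ consist of the configurations satisfying $\alpha_q$. If $C$ satisfies $\alpha$ and $D$ satisfies $\beta$, then $C\circ_aD$ satisfies $\alpha\circ_a\beta$, since the relations $<_r$ pass to subcubes and are preserved by rescaling. Realization preserves finite products, so we get morphisms of operads
\[
|X|\longleftarrow|\SC_m[X]|\longrightarrow\SC_m .
\]
The proof of Proposition \ref{prop: realization} shows that they are weak equivalences, once we have the two contractibility statements.

Given $\alpha$, extend its edges labelled $r$ to a linear order, for each $r$. Define $D$ as in the proof of Lemma \ref{lem: configurations}, using this order in the direction $r$. Then $D_i<_\ell D_j$ for every edge $i\to j$ with label $\ell$. This is the only property of $D$ used by the homotopy there, so $\SC_m[x]$ and $F[x]$ are contractible.

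Given $p\in F$, orient the pairs lexicographically and label them by the numbers $d_{i,j}$ from the proof of Lemma \ref{lem: strings}. The result $\alpha(p)$ has no cycles and lies in $\ca K$ by \eqref{eq: wall}. By \eqref{eq: star}, $p$ satisfies $\alpha$ if and only if $\alpha\leq\alpha(p)$. So $X_p$ is the nerve of a poset with a greatest element, and $|X_p|$ is contractible.
\end{proof}

\end{document}
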